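\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defin}[thm]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cl}{\operatorname{Cl}}

\begin{document}

\title[The gap problem for pseudo-effective thresholds]{The Gap Problem for Pairs of Maximal Quasi-Albanese Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

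\subjclass{Primary: 14E30; Secondary: 14B05, 14J45, 14M25}
\keywords{Complexity, Log canonical threshold, Pseudo-effective threshold, Quasi-Albanese map, Toric variety}

\begin{abstract}
We determine the gap below one for pseudo-effective thresholds of pairs of log general type and maximal quasi-Albanese dimension. In dimension \(n\) it is \(1/(2n+1)\), and we characterise the pairs which attain it. For an arbitrary pair, the gap is at least \(c/(n+1)\), where \(c>0\) depends only on the dimension of the quasi-Albanese fibres.
\end{abstract}

\maketitle

\section{Introduction}
All varieties are complex.

A basic question about an open variety of log general type is how much of its boundary is needed to make the log canonical divisor big. Let \(Y\) be a smooth projective variety of dimension \(n\ge1\), and let \(D\) be a reduced simple normal crossings divisor. We call \((Y,D)\) a \emph{pair of log general type} if \(K_Y+D\) is big. Its \emph{pseudo-effective threshold} is
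\[
\tau(Y,D)\coloneqq\inf\{t\ge0\mid K_Y+tD\text{ is pseudo-effective}\}<1,
\]
and \(K_Y+tD\) is big for all \(t>\tau(Y,D)\). Such thresholds are the subject of Fujita's log spectrum conjecture~\cite{Fujita,DiCerbo}. By work of Hacon, M\textsuperscript{c}Kernan, and Xu~\cite{HMX}, they stay away from \(1\) in each dimension. That proof gives no value for the distance, which leaves the following problem.

\begin{problem}[The gap problem]\label{problem}
Determine the least value of \(1-\tau(Y,D)\) among the \(n\)-dimensional pairs of log general type.
\end{problem}

For curves the answer is \(1/3\). Closely related gaps for surfaces were computed by Koll\'ar~\cite{Kol94} and by Liu and Shokurov~\cite{LS}; see also~\cite{HS}. We know of no sharp value in higher dimensions, where examples built from the Sylvester sequence, as in~\cite{Kol94,ETW}, make the gap doubly exponentially small.

In this paper, we solve Problem~\ref{problem} in every dimension for the pairs of \emph{maximal quasi-Albanese dimension}. These are the pairs for which \(Y\setminus D\) has a generically finite morphism to a semi-abelian variety. They include the compactifications of smooth subvarieties of tori and of their smooth ramified covers. The extremal object is
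\[
P_n\coloneqq\PP(1,1,2,\dots,2),\qquad
B_n\coloneqq\{x_1\cdots x_n\,(z^2+x_1^2+x_2+\dots+x_n)=0\},
\]
where \(z,x_1\) have weight \(1\) and \(x_2,\dots,x_n\) have weight \(2\). Recall that a \emph{birational contraction} is a birational map whose inverse contracts no divisor.

\begin{thm}[The gap theorem]\label{thm:main}
Let \((Y,D)\) be an \(n\)-dimensional pair of log general type and of maximal quasi-Albanese dimension. Then
\[
\tau(Y,D)\le\frac{2n}{2n+1}.
\]
Equality holds exactly when there is a birational contraction \(\varphi\colon Y\dashrightarrow P_n\) with \(\varphi_*D=B_n\), and this occurs for every \(n\).
\end{thm}

The main idea is to read the quasi-Albanese dimension as a bound on Shokurov's complexity. If \(K_Y+tD\) is not pseudo-effective, the minimal model program leads to a Fano variety of Picard number one. The logarithmic \(1\)-forms of \(Y\) force many components of \(D\) to survive there. For \(t\) close to \(1\), we can then apply the following theorem of Brown, M\textsuperscript{c}Kernan, Svaldi, and Zong.

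\begin{thm}[{\cite[Theorem~1.2 and Corollary~1.3]{BMSZ}}]\label{thm:BMSZ}
Let \((F,\sum b_iD_i)\) be a \(\QQ\)-factorial projective log canonical pair, with the \(D_i\) prime and \(-(K_F+\sum b_iD_i)\) nef. Then the \emph{absolute complexity} \(\dim F+\rho(F)-\sum b_i\) is non-negative. If it is less than \(1\), then \(F\) is toric.
\end{thm}

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main}, and Section~\ref{sec:example} contains the examples showing that it is sharp.

\subsection{Pairs of smaller quasi-Albanese dimension}
We do not solve Problem~\ref{problem} for all pairs. In Section~\ref{sec:general} we show, however, that the fibres of the quasi-Albanese map alone are responsible for very small gaps.

For \(d\ge1\), let \(1-c_d\) be the largest log canonical threshold less than \(1\) of an effective Cartier divisor, taken at a point of a log canonical pair of dimension at most \(d\) with reduced (possibly zero) boundary. We have \(c_d>0\) by the ascending chain condition~\cite[Theorem~1.1]{HMX}. The first values are \(c_1=1/2\), \(c_2=1/6\), and \(c_3=1/42\); see~\cite[Section~5]{Kol94}. We put \(c_d\coloneqq1\) for \(d\le0\), so that \(c_d\) is non-increasing in \(d\).

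\begin{thm}\label{thm:general}
Let \((Y,D)\) be an \(n\)-dimensional pair of log general type whose quasi-Albanese map has general fibres of dimension at most \(f\), where \(0\le f\le n\). Then
\[
1-\tau(Y,D)\ge\frac{c_{f+1}}{n-f+1}.
\]
\end{thm}

For every fixed \(f\) the order \(1/n\) is optimal, and for \(f\le2\) so is the constant \(c_{f+1}\) (see Example~\ref{ex}). Theorem~\ref{thm:general} follows from a local statement, in which the dimension enters only through its excess over the number of divisors.

\begin{thm}[see Theorem~\ref{thm:local}]\label{thm:local intro}
Let \(x\in X\) be a klt singularity of dimension \(N\), let \(D_1,\dots,D_k\) be effective \(\QQ\)-Cartier \(\ZZ\)-divisors through \(x\), and let \(\eps_i\in[0,1]\). If \((X,\sum(1-\eps_i)D_i)\) is log canonical at \(x\) and \((X,\sum D_i)\) is not, then
\[
\eps_1+\dots+\eps_k\ge c_{N-k+1}.
\]
\end{thm}

The closest earlier results of this kind are due to Moraga~\cite{Moraga}, who replaces the dimension by the absolute complexity in the boundedness of complements, by cutting Cox rings down to bounded dimension. The passage between local and global thresholds which we use goes back to Shokurov and Koll\'ar; see~\cite{Kol94,MP,HMX}. The additional step here is to move the whole deficit \(\sum\eps_i\) onto one divisor while keeping the pair log canonical.

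\section{Defining the fibre dimension}
In this section, we fix notation and recall a standard fact about cones. We refer to~\cite{KM,Kol13} for singularities of pairs, and abbreviate log canonical to \emph{lc}.

The quasi-Albanese map of \(Y\setminus D\) is its universal morphism to a semi-abelian variety. The invariant \(1\)-forms on the target pull back to exactly the global sections of \(\Omega^1_Y(\log D)\); see~\cite{Iitaka}. The dimension of its general fibre may therefore be described as follows.

\begin{defin}
We denote by \(f(Y,D)\) the dimension of the common kernel of the forms in \(H^0(Y,\Omega_Y^1(\log D))\) on the tangent space at a general point of \(Y\).
\end{defin}

Thus \((Y,D)\) has maximal quasi-Albanese dimension if and only if \(f(Y,D)=0\).

\begin{lemma}[{\cite[Lemma~3.1]{Kol13}}]\label{lem:cone}
Let \((E,\Gamma)\) be a projective pair of positive dimension, and let \(L\) be an ample Cartier divisor with \(-(K_E+\Gamma)\sim_\QQ rL\). Let \(C=\operatorname{Spec}\bigoplus_{m\ge0}H^0(E,mL)\), and let \(\Gamma^C\) be the cone over \(\Gamma\). Then \((C,\Gamma^C)\) is klt if and only if \((E,\Gamma)\) is klt and \(r>0\). It is lc if and only if \((E,\Gamma)\) is lc and \(r\ge0\).
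\end{lemma}

The cone over any divisor that is \(\QQ\)-linearly equivalent to a multiple of \(L\) is \(\QQ\)-Cartier.

\section{The gap problem for maximal quasi-Albanese dimension}\label{sec:main}
This section proves Theorem~\ref{thm:main}. We first reduce to Picard number one, then find coordinates adapted to the boundary, and finally compare their degrees.

\subsection{Interpreting the fibre dimension}

\begin{prop}\label{prop:mmp}
Let \((Y,D)\) be an \(n\)-dimensional pair of log general type, and let \(0<t<\tau(Y,D)\) be rational. Then one of the following holds.
\begin{enumerate}
\item There is a pair of log general type \((Y',D')\) with \(1\le\dim Y'<n\), \(f(Y',D')\le f(Y,D)\), and \(\tau(Y',D')>t\).
\item There is a birational contraction \(\varphi\colon Y\dashrightarrow F\) to a \(\QQ\)-factorial projective variety of Picard number one with the following properties. For \(D_F\coloneqq\varphi_*D\), the pair \((F,tD_F)\) is klt, both \(-(K_F+tD_F)\) and \(K_F+D_F\) are ample, and \(D_F\) has at least \(n+1-f(Y,D)\) components.
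\end{enumerate}
\end{prop}

\begin{proof}
The pair \((Y,tD)\) is klt and \(K_Y+tD\) is not pseudo-effective. By~\cite[Corollary~1.3.3]{BCHM}, some \((K_Y+tD)\)-minimal model program \(\varphi\colon Y\dashrightarrow F\) ends with a Mori fibre space \(F\to Z\).

Suppose that \(\dim Z>0\). Take a log resolution \(p\colon W\to Y\) of \((Y,D)\) such that \(q\coloneqq\varphi\circ p\) is a morphism, and put \(D_W\coloneqq p_*^{-1}D+\operatorname{Exc}(p)\). Let \(Y'\) be a general fibre of \(W\to Z\), and let \(D'\coloneqq D_W|_{Y'}\). As \(K_W+D_W\ge p^*(K_Y+D)\) is big, so is \(K_{Y'}+D'\). Pulling back logarithmic forms gives \(f(Y',D')\le f(Y,D)\). Every \(p\)-exceptional divisor is \(q\)-exceptional, so \(q_*(K_W+tD_W)=K_F+tD_F\), which is anti-ample over \(Z\). Hence \(K_{Y'}+tD'\) is not pseudo-effective, and (1) holds.

Suppose that \(Z\) is a point. Then \(K_F+D_F\) is big, hence ample, and in particular \(D_F\ne0\). It remains to count the components \(D_1,\dots,D_k\) of \(D_F\). Kawamata--Viehweg vanishing gives \(H^1(F,\OO_F)=0\), and \(F\) has rational singularities, so \(H^0(Y,\Omega^1_Y)=0\). A form \(\omega\in H^0(Y,\Omega^1_Y(\log D))\) is therefore determined by its residue divisor \(R(\omega)\). This is a numerically trivial \(\CC\)-linear combination of components of \(D\).

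If \(\varphi_*R(\omega)=0\), then the pullback of \(R(\omega)\) to a common resolution is numerically trivial and exceptional over \(F\). It vanishes by the negativity lemma, applied to its real and imaginary parts. So \(\omega\mapsto\varphi_*R(\omega)\) is injective. Its image lies in the hyperplane of \(\bigoplus\CC D_i\) formed by the divisors of degree zero on a general complete intersection curve of \(F\). Thus
\[
n-f(Y,D)\le h^0(Y,\Omega^1_Y(\log D))\le k-1.\qedhere
\]
\end{proof}

\subsection{Constructing coordinates}
We use the following facts about a projective \(\QQ\)-factorial toric variety \(F\) of dimension \(n\) and Picard number one; see~\cite{Cox}. Its Cox ring \(S\) is a polynomial ring in \(n+1\) variables of ample degree, graded by \(\Cl(F)\). The degrees of any \(n\) of the variables generate \(\Cl(F)\), because the ray generators of the fan are primitive. By \emph{coordinates} we mean any \(n+1\) homogeneous elements of positive degree which generate \(S\). Up to order, all systems of coordinates have the same degrees. We write \(\pi\colon\A^{n+1}\setminus0\to F\) for the quotient map.

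\begin{prop}\label{prop:coordinates}
In case \textup{(2)} of Proposition~\ref{prop:mmp}, suppose that \(f(Y,D)=0\) and \(t>\frac{n+1}{n+2}\). Then \(F\) is toric, and there are coordinates \(x_1,\dots,x_n,z\) and a non-constant homogeneous \(g\in S\) such that
\[
D_F=\{x_1\cdots x_n\,g=0\}.
\]
For every such choice, \(g\) involves each \(x_i\) and has degree at least two in \(z\).
\end{prop}

\begin{proof}
The divisor \(D_F\) has \(k\ge n+1\) components, and \((F,tD_F)\) has absolute complexity \(n+1-tk\). By Theorem~\ref{thm:BMSZ} this is non-negative, so \(k=n+1\). It then equals \((n+1)(1-t)<1\), so \(F\) is toric.

Let \(g_0,\dots,g_n\in S\) define the components of \(D_F\). The space \(\A^{n+1}=\operatorname{Spec}S\) is a finite cover of a cone over \(F\), \'etale in codimension one. By Lemma~\ref{lem:cone} and~\cite[Proposition~5.20]{KM}, the pair \((\A^{n+1},t\sum\operatorname{div}g_i)\) is klt.

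Let \(r\) be the rank of the linear parts of the \(g_i\). Choose \(r\) of the \(g_i\) with independent linear parts. By the graded Nakayama lemma, they extend to a system of coordinates. Give these \(r\) coordinates weight \(2\) and the others weight \(1\). The resulting monomial valuation has log discrepancy \(n+1+r\), and takes a value at least \(2\) on every \(g_i\). Hence
\[
n+1+r>2t(n+1)>2n,
\]
so \(r\ge n\). This gives the coordinates.

Suppose now that \(g\) does not involve some \(x_i\), or has degree at most one in \(z\). A general line \(\ell\subset\A^{n+1}\) parallel to the corresponding axis then meets \(\{x_1\cdots x_ng=0\}\) in at most one point. There is an open set \(F^\circ\subseteq F\), with complement of codimension at least two, on which \(\varphi^{-1}\) is an open immersion. The set \(\{0\}\cup\pi^{-1}(F\setminus F^\circ)\) also has codimension at least two, so \(\ell\) avoids it. Moreover, \(\pi\) does not contract \(\ell\), since the other \(n\) coordinates are non-zero constants along \(\ell\).

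Thus \(\varphi^{-1}\circ\pi\) gives a dominating family of non-constant morphisms \(\CC^*\to Y\setminus D\). After slicing the parameter space, we get a dominant generically finite morphism \(\CC^*\times V\to Y\setminus D\). This is impossible, since \(Y\setminus D\) is of log general type and \(\CC^*\times V\) is not.
\end{proof}

\begin{prop}\label{prop:model}
In case \textup{(2)} of Proposition~\ref{prop:mmp}, suppose that \(n\ge2\), \(f(Y,D)=0\), and \(t\ge\frac{6n-1}{6n+2}\). Then \((F,D_F)\cong(P_n,B_n)\).
\end{prop}

\begin{proof}
We have \(\frac1{1-t}\ge2n+\frac23>n+2\), so Proposition~\ref{prop:coordinates} applies. Identify \(\Cl(F)\otimes\QQ\) with \(\QQ\) so that \(g\) has degree \(1\). Let \(a_i\) be the degree of \(x_i\), and \(b\) the degree of \(z\). By Proposition~\ref{prop:coordinates}, we have \(0<a_i\le1\) and \(0<b\le\frac12\). The ampleness of \(-(K_F+tD_F)\) means that \(b+\sum a_i>t(1+\sum a_i)\), that is,
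\begin{equation}\label{eq:ratio}
\frac{1+\sum a_i}{1-b}>\frac1{1-t}\ge2n+\frac23.
\end{equation}

If some \(z^2x_i\) divides a monomial of \(g\), then \(a_i\le1-2b\). The left-hand side of~\eqref{eq:ratio} is then at most
\[
\frac{n+1-2b}{1-b}=2+\frac{n-1}{1-b}\le2n,
\]
a contradiction. So \(g\) contains a pure power \(z^m\) with \(m\ge2\), and \(b=1/m\). If \(m\ge3\), the left-hand side of~\eqref{eq:ratio} is at most \(\frac32(n+1)\le2n+\frac12\), again a contradiction. Therefore \(b=\frac12\), and~\eqref{eq:ratio} gives
\begin{equation}\label{eq:deficit}
\sum_{i=1}^n(1-a_i)<\frac23.
\end{equation}

By~\eqref{eq:deficit}, no monomial of \(g\) involves two different \(x_i\). A monomial involving \(x_i\) is thus \(x_i^p\) or \(x_i^pz\), so \(1/a_i\) is an integer. Using~\eqref{eq:deficit} again, each \(a_i\) is \(1\) or \(\frac12\), and at most one is \(\frac12\).

Write \([\,\cdot\,]\) for degrees in \(\Cl(F)\). If all \(a_i=1\), then each \(x_i\) is a monomial of \(g\), so \([x_i]=2[z]\). The classes \([x_1],\dots,[x_n]\) would then fail to generate \(\Cl(F)\). Hence we may assume that \(a_1=\frac12\), and
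\[
g=Q(x_1,z)+\lambda_2x_2+\dots+\lambda_nx_n,
\]
where all \(\lambda_i\ne0\) and \(Q\) is a quadratic form containing \(z^2\). Completing the square is a homogeneous change of \(z\). After this change \(g\) still involves \(x_1\), by Proposition~\ref{prop:coordinates}. Rescaling the coordinates, we obtain \(g=z^2+x_1^2+x_2+\dots+x_n\).

Now \([x_i]=2[x_1]\) for \(i\ge2\), so \([x_1]\) generates \(\Cl(F)\). Thus \(\Cl(F)\cong\ZZ\) and \([z]=[x_1]\), which gives \((F,D_F)\cong(P_n,B_n)\).
\end{proof}

\subsection{Proof of the gap theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
On \(P_n\), the divisors \(-K_{P_n}\) and \(B_n\) have degrees \(2n\) and \(2n+1\). Birational contractions preserve pseudo-effectivity. So a contraction as in the statement forces \(\tau(Y,D)\ge\frac{2n}{2n+1}\).

We proceed by induction on \(n\). If \(n=1\) and \(\tau(Y,D)>0\), then \(Y=\PP^1\), the divisor \(D\) consists of \(k\ge3\) points, and \(\tau(Y,D)=2/k\). As \(B_1\) consists of three points, the theorem holds.

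Let \(n\ge2\). There is nothing more to prove unless \(\tau(Y,D)>\frac{6n-1}{6n+2}\). In that case, take any rational \(t\) with \(\frac{6n-1}{6n+2}\le t<\tau(Y,D)\). Since \(t>\frac{2n-2}{2n-1}\), the induction hypothesis excludes case (1) of Proposition~\ref{prop:mmp}. By Proposition~\ref{prop:model}, there is a birational contraction from \((Y,D)\) to \((P_n,B_n)\), and \(-(K_{P_n}+tB_n)\) is ample. Hence \(t<\frac{2n}{2n+1}\). Letting \(t\) tend to \(\tau(Y,D)\) proves the inequality and the characterisation of equality. That equality occurs is the case \(f=0\) of Example~\ref{ex}.
\end{proof}

\subsection{Some remarks on the gap theorem}

\begin{rem}
The proof gives a second gap: none of the thresholds in Theorem~\ref{thm:main} lies strictly between \(\frac{6n-1}{6n+2}\) and \(\frac{2n}{2n+1}\).
\end{rem}

\begin{rem}
Let \((Y,D)\) be as in Theorem~\ref{thm:main}, with components \(D_i\). Then the orbifold \((Y,\sum(1-\frac1{m_i})D_i)\) is of general type whenever all \(m_i\ge2n+2\). The bound cannot be lowered to \(2n+1\).
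\end{rem}

\begin{rem}
The inequalities in Theorems~\ref{thm:main} and~\ref{thm:general} extend to projective lc pairs \((X,B)\) with \(B\) reduced and \(K_X+B\) big, where one uses the quasi-Albanese map of \(X_{\mathrm{reg}}\setminus B\). Apply them to a log resolution, with all exceptional divisors added to the boundary, and push forward.
\end{rem}

\section{An example}\label{sec:example}
The following family shows how sharp our bounds are.

\begin{example}\label{ex}
Let \(s_0=2\) and \(s_{j+1}=s_0\cdots s_j+1\) be the Sylvester sequence. Fix \(0\le f<n\), and put \(a\coloneqq n-f\) and \(e\coloneqq s_0\cdots s_f\), so that \(\sum_{j\le f}e/s_j=e-1\). Consider the well-formed \(n\)-dimensional weighted projective space
\[
P\coloneqq\PP\Big(1,\frac e{s_0},\dots,\frac e{s_f},e,\dots,e\Big)
\]
with coordinates \(x_1,z_0,\dots,z_f,x_2,\dots,x_a\). Let
\[
g\coloneqq x_1^e+z_0^{s_0}+\dots+z_f^{s_f}+x_2+\dots+x_a,\qquad B\coloneqq\{x_1\cdots x_a\,g=0\}.
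\]
Then \(-K_P\) has degree \(ae\) and \(B\) has degree \(ae+1\), so \(K_P+B\) is ample.

Suppose that at a point of \(\{g=0\}\subset\A^{n+1}\), the differential \(dg\) is a combination of the \(dx_i\) for which \(x_i\) vanishes. Then all the \(z_j\) and \(x_2,\dots,x_a\) vanish there, and hence so does \(x_1\). So the divisor \(\{x_1\cdots x_ag=0\}\) has normal crossings away from the origin, and \((P,B)\) is lc.

The open set \(U\coloneqq P\setminus B\) lies in \(\{x_1\ne0\}\cong\A^n\). Let \(Y\to P\) be a log resolution which is an isomorphism over \(U\), and let \(D\coloneqq Y\setminus U\). Then \((Y,D)\) is of log general type. Setting \(x_1=1\), the functions \(g,x_2,\dots,x_a\) are algebraically independent units on \(U\), so \(f(Y,D)\le f\). Pushing forward to \(P\) gives
\[
1-\tau(Y,D)\le\frac1{(n-f)e+1}.
\]

For \(f=0\) we have \((P,B)=(P_n,B_n)\), and equality holds in Theorem~\ref{thm:main}. For \(f=1\) and \(f=2\) we have \(e=6\) and \(e=42\), so \(e=1/c_{f+1}\). In these two cases, Theorem~\ref{thm:general} shows that the reciprocal of the optimal gap lies between \((n-f)e+1\) and \((n-f)e+e\).
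\end{example}

\section{The gap problem for smaller quasi-Albanese dimension}\label{sec:general}
We now prove Theorems~\ref{thm:local intro} and~\ref{thm:general}. For the induction, we need to allow a boundary with standard coefficients.

\begin{defin}
A \emph{configuration of type \((N,k)\)}, where \(N,k\ge1\), consists of the following.
\begin{enumerate}
\item An \(N\)-dimensional klt pair \((X,\Delta)\) and a closed point \(x\in X\). Here \(\Delta=\sum_P(1-\frac1{m_P})P\), where \(P\) runs through all prime divisors and the \(m_P\) are positive integers, almost all equal to \(1\).
\item Effective \(\QQ\)-Cartier \(\QQ\)-divisors \(D_1,\dots,D_k\) through \(x\), whose coefficients along each \(P\) lie in \(\frac1{m_P}\ZZ\).
\end{enumerate}
For \(\eps\in[0,1]^k\), we put \(|\eps|\coloneqq\sum\eps_i\) and \(B(\eps)\coloneqq\Delta+\sum(1-\eps_i)D_i\).
\end{defin}

We shrink \(X\) around \(x\) freely.

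\begin{rem}\label{rem:covers}
The index one cover of \(K_X+\Delta\) ramifies to order \(m_P\) along \(P\). It removes \(\Delta\) and turns the \(D_i\) into \(\ZZ\)-divisors. We may then take the index one covers of these divisors in turn, each time choosing a point above the base point. All these covers are Galois and crepant, so they preserve the klt and lc properties, and lc centres correspond; see~\cite[Section~2.3]{Kol13} and~\cite[Proposition~5.20]{KM}. Hence we may always assume that \(\Delta=0\), and that \(K_X\) and all \(D_i\) are Cartier.
\end{rem}

The case \(Z=X\) of the next lemma is Koll\'ar's inequality~\cite[Theorem~18.22]{Kol92}.

\begin{lemma}\label{lem:count}
Given a configuration, suppose that \((X,B(\eps))\) is lc. Let \(Z\) be an lc centre of this pair through \(x\), or let \(Z=X\). Then
\[
\sum_{i\,:\,Z\not\subseteq D_i}(1-\eps_i)\le\dim Z.
\]
\end{lemma}

\begin{proof}
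We apply Remark~\ref{rem:covers}. Let \(\lambda\) be the left-hand side and \(d\coloneqq\dim Z\), and suppose that \(\lambda>d\). Put \(B'\coloneqq\sum_{Z\subseteq D_i}(1-\eps_i)D_i\). Then \(Z\) is \(X\) or an lc centre of \((X,B')\). The equations of the \(D_i\) lie in the maximal ideal \(\mathfrak m_x\), so \((X,B'+\lambda\cdot\mathfrak m_x)\) is lc.

Let \(H_1,\dots,H_{d+1}\) be the divisors of general elements of \(\mathfrak m_x\), and let \(\eta\coloneqq\min\{1,\lambda-d\}>0\). By Bertini's theorem on a log resolution, \((X,B'+H_1+\dots+H_d+\eta H_{d+1})\) is lc. Now \(x\) is an isolated point of \(Z\cap H_1\cap\dots\cap H_d\), and an intersection of lc centres is a union of lc centres~\cite[Theorem~9.1]{Fujino}. So \(x\) is an lc centre of \((X,B'+H_1+\dots+H_d)\). As \(x\in H_{d+1}\) and \(\eta>0\), this is a contradiction.
\end{proof}

Next we treat the case where only one coefficient is lowered.

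\begin{lemma}\label{lem:one}
Given a configuration of type \((N,k)\) with \(k\le N\), let \(\eps=(\eps_1,0,\dots,0)\) with \(\eps_1<1\). If \((X,B(\eps))\) is lc at \(x\) and \((X,B(0))\) is not, then \(\eps_1\ge c_{N-k+1}\).
\end{lemma}

\begin{proof}
We apply Remark~\ref{rem:covers}. Consider more generally a normal germ \(v\in V\), a reduced divisor \(\Gamma\) with \(K_V+\Gamma\) Cartier, and effective Cartier divisors \(S_1,\dots,S_j\) through \(v\). Assume that
\[
(V,\Gamma+sS_1+S_2+\dots+S_j)
\]
is lc at \(v\) for \(s=1-\eps_1\), but not for \(s=1\). Our configuration provides such data, with \(\Gamma=0\) and \(j=k\).

Suppose that \(j\ge2\). Then \(S_j\) is reduced, and has no common component with \(\Gamma\) or the other \(S_i\). Let \(V'\) be its normalisation, and define the different \(\Gamma'\) by \(K_{V'}+\Gamma'=(K_V+\Gamma+S_j)|_{V'}\). This divisor is Cartier and \((V',\Gamma')\) is lc, so \(\Gamma'\) is reduced. By adjunction, the restricted pair is lc for \(s=1-\eps_1\). By inversion of adjunction~\cite{Kawakita}, it fails to be lc for \(s=1\) at some point \(v'\) above \(v\). The restrictions of \(S_1,\dots,S_{j-1}\) all pass through \(v'\). So we obtain data of the same kind, with \(j\) and the dimension both lowered by one.

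After \(k-1\) steps, we reach an lc pair of dimension \(N-k+1\) with reduced boundary, and a Cartier divisor whose log canonical threshold lies in \([1-\eps_1,1)\). The definition of \(c_{N-k+1}\) gives the claim.
\end{proof}

\begin{thm}\label{thm:local}
Given a configuration of type \((N,k)\), suppose that \((X,B(\eps))\) is lc at \(x\) and that \((X,B(0))\) is not. Then \(|\eps|\ge c_{N-k+1}\).
\end{thm}

\begin{proof}
We use induction on \(N\). Put \(c\coloneqq c_{N-k+1}\le1\), and suppose that \(|\eps|<c\). Lemma~\ref{lem:count} with \(Z=X\) gives \(k\le N\). If \(N=1\), then \(k=1\), and Lemma~\ref{lem:one} gives a contradiction. So let \(N\ge2\).

\smallskip
\emph{Step 1: centres of positive dimension.} We first prove the following.
\begin{quote}
\((*)\) Take any configuration of type \((N,k)\), and any \(\eta\) with \(|\eta|<c\) such that \((X,B(\eta))\) is lc. Let \(Z\ni x\) be an lc centre contained in some \(D_i\) with \(\eta_i>0\). Then \(Z=\{x\}\).
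\end{quote}
Suppose that \(\dim Z>0\), and let \(k'\) be the number of the \(D_i\) which contain \(Z\). Lemma~\ref{lem:count} gives \(k-k'-|\eta|\le\dim Z\). Since \(|\eta|<1\), we get \(k-k'\le\dim Z\).

Cut \(X\) by \(\dim Z\) general hyperplanes, and take a point where the section meets \(Z\). This gives a configuration of type \((N',k')\), with \(N'=N-\dim Z<N\) and \(N'-k'\le N-k\). Its base point is an lc centre of the restriction of \((X,B(\eta))\), and lies on a divisor with \(\eta_i>0\). So the restriction of \((X,B(0))\) is not lc there. The induction hypothesis gives \(|\eta|\ge c_{N'-k'+1}\ge c\), a contradiction. This proves \((*)\).

\smallskip
\emph{Step 2: passing to a cone.} We apply Remark~\ref{rem:covers}. Increasing the \(\eps_i\) slightly, we may assume that they are rational. Replace \(\eps\) by \(\lambda\eps\), where \(\lambda\in(0,1]\) is the least number for which the pair stays lc at \(x\). There is then an lc centre through \(x\) contained in some \(D_i\) with \(\eps_i>0\). By \((*)\), the point \(x\) is an lc centre of \((X,B(\eps))\).

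As \(X\) is klt, one of the lc places over \(x\) is a Koll\'ar component. This follows from tie-breaking and the proof of~\cite[Lemma~1]{Xu}. Explicitly, there is a projective birational morphism \(\mu\colon\widetilde X\to X\), an isomorphism away from \(x\), such that \(E=\mu^{-1}(x)\) is a prime divisor, \(-E\) is \(\QQ\)-Cartier and \(\mu\)-ample, \((\widetilde X,E)\) is plt, and \(E\) is an lc place of \((X,B(\eps))\).

Write \(\mu^*D_i=\widetilde D_i+e_iE\), where \(e_i>0\). Put
\[
H\coloneqq-E|_E,\qquad G_i\coloneqq\widetilde D_i|_E\sim_\QQ e_iH,\qquad K_E+\Delta_E\coloneqq(K_{\widetilde X}+E)|_E.
\]
The pair \((E,\Delta_E)\) is klt, and \(-(K_E+\Delta_E)\) is \(\QQ\)-linearly equivalent to a positive multiple of \(H\). At the generic point of a prime divisor \(P\subset E\), the variety \(\widetilde X\) has a cyclic quotient singularity, of order \(m_P\ge1\) say. There \(\Delta_E\) has coefficient \(1-1/m_P\), and \(m_P\widetilde D_i\) is Cartier.

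Let \(C\) be the cone over \(E\) with respect to a Cartier multiple of \(H\). By Lemma~\ref{lem:cone}, the pair \((C,\Delta_E^C)\), its vertex, and the divisors \(G_i^C\) form a configuration of type \((N,k)\).

For \(\eta\in[0,1]^k\), put \(\Gamma(\eta)\coloneqq\Delta_E+\sum(1-\eta_i)G_i\), and let \(\delta\coloneqq\sum\eps_ie_i>0\). Since \(E\) is an lc place of \((X,B(\eps))\), adjunction shows that \((E,\Gamma(\eps))\) is lc, and that for rational \(\eta\)
\begin{equation}\label{eq:degree}
K_E+\Gamma(\eta)\sim_\QQ\Big(\delta-\sum\eta_ie_i\Big)H.
\end{equation}
In particular, \((C,\Gamma(0)^C)\) is not lc at the vertex.

\smallskip
\emph{Step 3: concentrating the deficit.} We may assume that \(e_1\) is the largest of the \(e_i\). Put
\[
\eps'\coloneqq(\delta/e_1,0,\dots,0),\qquad\eta(s)\coloneqq(1-s)\eps+s\eps'\quad(0\le s\le1).
\]
Then \(\sum\eta_i(s)e_i=\delta\) and \(|\eta(s)|\le|\eps|<c\) for all \(s\). Let \(s_0\) be the largest \(s\in[0,1]\) such that \((E,\Gamma(\eta(s)))\) is lc. It is rational, and by~\eqref{eq:degree} and Lemma~\ref{lem:cone}, the pair \((C,\Gamma(\eta(s_0))^C)\) is lc.

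Suppose that \(s_0<1\). On a common log resolution, there is then an lc place \(v\) of \((E,\Gamma(\eta(s_0)))\) whose log discrepancy decreases strictly with \(s\). This means that
\[
\sum_i\big(\eps'_i-\eta_i(s_0)\big)\,v(G_i)<0.
\]
So for some \(i\) we have \(v(G_i)>0\) and \(\eta_i(s_0)>\eps'_i\ge0\). The cone over the centre of \(v\) is a positive-dimensional lc centre of \((C,\Gamma(\eta(s_0))^C)\). It passes through the vertex and lies in \(G_i^C\), contradicting \((*)\).

Hence \(s_0=1\), and \((C,\Gamma(\eps')^C)\) is lc. Lemma~\ref{lem:one} now gives \(|\eps'|\ge c\), whereas \(|\eps'|\le|\eps|<c\). This contradiction completes the proof.
\end{proof}

Theorem~\ref{thm:local intro} is the case \(\Delta=0\).

\begin{proof}[Proof of Theorem~\ref{thm:general}]
We may assume that \(\tau(Y,D)>0\). Let \(0<t<\tau(Y,D)\) be rational. Applying Proposition~\ref{prop:mmp} repeatedly, we reach a pair \((F,D_F)\) as in case (2), of some dimension \(1\le m\le n\). The divisor \(D_F\) has \(l\ge\max\{1,m+1-f\}\) components.

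Group the components into \(k\coloneqq\min\{l,n+1-f\}\) non-zero divisors, so that \(k\ge m+1-f\). Let \(X\) be a cone over \(F\), and let \(D_1,\dots,D_k\) be the cones over these divisors. They are \(\QQ\)-Cartier, since \(F\) is \(\QQ\)-factorial of Picard number one and \(H^1(F,\OO_F)=0\). By Lemma~\ref{lem:cone}, the pair \((X,t\sum D_i)\) is klt, while \((X,\sum D_i)\) is not lc at the vertex. Theorem~\ref{thm:local intro}, with \(N=m+1\), gives
\[
(n+1-f)(1-t)\ge k(1-t)\ge c_{m+2-k}\ge c_{f+1}.
\]
We conclude by letting \(t\) tend to \(\tau(Y,D)\).
\end{proof}

\end{document}
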